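\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{The inverse spectral problem for matrix semicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of a matrix semicircle
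$S=A_0\otimes1+\sum_{\nu=1}^rA_\nu\otimes s_\nu$, with Hermitian $n\times n$
coefficients, can be read from its scalar spectral law.
(i) For every $n$ and every $r\ge2$, outside an algebraic hypersurface, the law
determines the coefficients up to unitary similarity, transposition and rotation
of the generators. The same holds within the centered class $A_0=0$.
(ii) The information is found at the origin of the analytically continued Cauchy
transform: the critical values of the Dyson action are local moduli for the
operator-scaling class.
(iii) The coefficients of a general Gaussian Kronecker matrix with $N\times N$
blocks can be recovered, with error of order $1/N$, from the eigenvalues of one
sample.

The proof combines a variational argument on the spectral curve of Speicher's
equation, a degeneration to diagonal pencils, and Frobenius' theorem on linear
maps that preserve the determinant.
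\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P=(A_0,A_1,\dots,A_r)$ be a \emph{pencil} of Hermitian matrices in
$M_n=M_n(\C)$, and let $s_1,\dots,s_r$ be free standard semicircular variables
with respect to a trace $\varphi$. The \emph{matrix semicircle} of $P$ and its
\emph{covariance map} are
\[
 S_P=A_0\otimes1+\sum_{\nu=1}^rA_\nu\otimes s_\nu,
 \qquad \eta(X)=\sum_{\nu=1}^rA_\nu XA_\nu .
\]
The scalar law $\mu_P$ of $S_P$ is the limiting eigenvalue distribution of the
Kronecker random matrix in which the $s_\nu$ are replaced by independent Wigner
matrices. Its Cauchy transform is $\frac1n\Tr G(z)$, where
$G(z)=(\mathrm{id}\otimes\varphi)(z-S_P)^{-1}$ solves Speicher's equation (the
matrix Dyson equation)
\begin{equation}\label{eq:dyson}
 G^{-1}=z-A_0-\eta(G).
\end{equation}
We work in two settings: the \emph{centered} one, where all pencils have
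$A_0=0$, and the \emph{shifted} one, where $A_0$ is arbitrary.

Much is known about the passage from $P$ to $\mu_P$. In the opposite direction,
Kargin \cite[Theorem~C]{K2} showed that information can be lost. He found two
singular binary pencils with the same density whose covariance maps are not even
related by scaling. Loss also occurs among regular pencils: every centered pencil
with $\eta(1)=1$ has the standard semicircle law. The measure $\mu_P$ records one
trace of $G$, whereas $\eta$ has up to about $n^4/2$ parameters, so such
coincidences might be the rule. We show that they are the exception.

Three questions guide the paper.
\begin{enumerate}
\item[(a)] Does the scalar law of a typical pencil determine the pencil?
\item[(b)] Which part of the law records the scaling class of the pencil?
\item[(c)] Can the pencil be recovered from the spectrum of a finite matrix?
\end{enumerate}

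\subsection*{Result A: The scalar law determines a general pencil}

\begin{defi}\label{def:equiv}
Two Hermitian pencils are \emph{equivalent} if they are related by a composition
of the following operations: conjugating all coefficients by one unitary matrix;
transposing all coefficients; replacing $(A_\nu)_{\nu\ge1}$ by
$(\sum_\kappa o_{\nu\kappa}A_\kappa)_{\nu\ge1}$ with $o\in O(r)$.
\end{defi}

Equivalent pencils have the same law. For transposition, this is because
$\varphi(s_{\nu_1}\cdots s_{\nu_k})$ does not change when the word is reversed.

\begin{mainthm}[A. Spectral rigidity]
Let $n\ge1$ and $r\ge2$, and fix either setting. There is a nonzero polynomial
$\Delta$ on the space of Hermitian pencils of size $n$ with $r$ generators that
has the following property. Suppose that $\Delta(P)\ne0$, and that $P'$ is any
Hermitian pencil in the same setting, of size at most $n$ and with $r$
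generators. If $\mu_{P'}=\mu_P$, then $P'$ has size $n$ and is equivalent to $P$.
\end{mainthm}

No genericity is required of $P'$, and some of its coefficients may be zero.
Every covariance map on $M_n$ can be written with $n^2$ generators. So the case
$r=n^2$ says that \emph{the density of states of a general matrix Dyson equation
determines $(A_0,\eta)$ among all data of that size}, up to unitary similarity
and transposition.

The examples above show that an exceptional set is needed, and $P\oplus P$ shows
that the size must be restricted. The bound $r\ge2$ is sharp. For $r=1$, a
centered law does not see the signs of the individual eigenvalues of $A_1$. A
shifted law depends only on the $n(n+3)/2$ coefficients of $\det(z-A_0-xA_1)$,
which for $n\ge3$ is less than the number $n^2+1$ of parameters.

\subsection*{Result B: Critical values are local moduli for the scaling class}

Now allow complex coefficients. The \emph{scaling orbit} of $P$ consists of the
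pencils obtained from $xPy=(xA_\nu y)_{\nu\ge0}$, $x,y\in GL_n$, by a complex
rotation of the generators. The solutions of \eqref{eq:dyson} at $z=0$ are the
critical points of the \emph{Dyson action}
\[
 \Phi_P(G)=\log\det G+\Tr(A_0G)+q(G),\qquad q(G)=\tfrac12\Tr\bigl(G\eta(G)\bigr).
\]

\begin{mainthm}[B. Local moduli at the origin]
Let $n\ge3$ and $r\le n^2$. Assume $r\ge3$ in the centered setting and $r\ge2$ in
the shifted setting. For $P$ outside a proper algebraic subset, all critical
points of $\Phi_P$ are nondegenerate. Moreover, a deformation of $P$ preserves
all differences of critical values to first order if and only if it is tangent
to the scaling orbit.
\end{mainthm}

For a Hermitian pencil, the critical value at $G(i0)$, when this limit exists,
gives the Fuglede--Kadison determinant of $S_P$ \cite{K3}. In the centered case
it gives the capacity of $\eta$ \cite{MS}. Theorem~B says that the other branches
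of this one invariant locally determine the whole scaling class. It is the main
step towards Theorem~A, whose proof runs as follows.
\begin{itemize}
\item Two general isospectral pencils have the same spectral curve, and their
critical points match (\S\S\ref{sec:curve}--\ref{sec:origin}).
\item By Theorem~B, every small rescaling $b^{-1}P$ of the first pencil is then
isospectral to a rescaling $\psi(b)^{-1}P'$ of the second.
\item Comparing traces and determinants at the origin shows that $\psi$ is linear
and preserves the determinant. So it is a similarity, possibly composed with
transposition.
\end{itemize}
Size two and centered binary pencils are treated by direct reconstruction.

\subsection*{Result C: Recovery from one sample}

Let $X_1,\dots,X_r$ be independent $N\times N$ GUE matrices with entries of
variance $1/N$. Put $H_N=A_0\otimes1+\sum_\nu A_\nu\otimes X_\nu$ and
$m_k(P)=(\Tr\otimes\varphi)(S_P^k)$.

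\begin{mainthm}[C. Recovery from eigenvalues]
There is $k_0=k_0(n,r)$ with the following property. Let $\Delta(P)\neq0$, and
let $\widehat P_N$ minimize $\sum_{k\le k_0}|m_k(Q)-N^{-1}\Tr H_N^k|^2$ over the
Hermitian pencils $Q$ of size $n$ with $r$ generators in the given setting. Then
the distance from $\widehat P_N$ to the equivalence class of $P$ is $O(1/N)$ in
probability.
\end{mainthm}

\subsection*{Contributions and context}

\emph{The direct problem.}
Existence and uniqueness for \eqref{eq:dyson} are proved in \cite{HRS}, and its
relation to Kronecker matrices is studied in \cite{AEKN}. The singularities of
the density are classified in \cite{AEK} under flatness. Its behavior at the
origin is analyzed in \cite{KR} for variance profiles and in \cite{K1,K2} for
centered pencils.

\emph{The inverse problem.}
The closest positive result that we know is that of Hayase \cite{Ha}. He proved
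identifiability of the compound Wishart and signal-plus-noise models, where the
unknowns are the spectrum of one matrix and at most one scalar variance. Here the
unknown is a noncommuting tuple, or an arbitrary covariance map. For that problem
we know of no earlier uniqueness theorem, even a local one. Related questions for
other operators are studied in \cite{GKT} (discrete periodic Schr\"odinger
operators) and \cite{CPR} (local spin Hamiltonians).

\emph{Borrowed ideas.}
Two general points in one fiber of an algebraic map have the same first-order
data. This principle underlies the variational Torelli method \cite{CDT} and
Connelly's theorem on global rigidity \cite{Co}, and it is our starting point.
The use of the complex geometry behind a density of states follows \cite{GKT}.
The Dyson action appears, with another normalization, in \cite{K3}.
Lemma~\ref{lem:cycles} is an elementary variant of a theorem on principal minors
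\cite{HL}.

\emph{Scope.}
We do not compute $\Delta$. The theorem makes no assertion about special
families, such as real symmetric pencils, or about competitors of larger size.
For $r<n^2$ it does not cover competitors with more than $r$ generators.

\subsection*{Organization of the paper}

Part~I contains the general arguments. Section~\ref{sec:curve} introduces the
spectral curve and solves the case $n=2$. Section~\ref{sec:origin} derives
rigidity from Theorem~B. Part~II studies Speicher's equation near diagonal
pencils. After the preparations of Section~\ref{sec:diag}, we treat $r\ge3$ in
Section~\ref{sec:three} and $r=2$ in Section~\ref{sec:binary}.
Section~\ref{sec:final} completes the proofs of Theorems~A and~C. One
$3\times3$ computation is deferred to the appendix.

\part*{Part I. General principles}

\section{Complex pencils and the spectral curve}\label{sec:curve}

Let $\cP$ be the vector space of complex pencils of size $n$ with $r\ge2$
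generators, in the chosen setting. Let $\cG$ be the group generated by
conjugation by $GL_n$, transposition and $O_r(\C)$. The moments $m_k$ are
$\cG$-invariant polynomials on $\cP$ with integer coefficients. By the Hilbert
basis theorem there is $k_0\ge2$ such that $m=(m_1,\dots,m_{k_0})$ determines all
moments. We call $P$ and $P'$ \emph{isospectral} if $m(P)=m(P')$. For every
$P\in\cP$, the function $G(z)$ is defined and satisfies \eqref{eq:dyson} for
large $|z|$.

A point is \emph{generic} if its coordinates are algebraically independent over
$\Q$. A statement holds for \emph{general} points if it holds outside a proper
algebraic subset defined over $\Q$. A condition that is constructible over $\Q$
holds for general points once it holds at a generic point. In particular, it
suffices that it hold on a nonempty Euclidean open set. Most of the paper is
devoted to the following statement.

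\begin{theorem}[Complex form of rigidity]\label{thm:complex}
Two isospectral generic pencils in $\cP$ lie in the same $\cG$-orbit.
\end{theorem}

We use two facts from linear algebra.
\begin{enumerate}
\item[(L1)] The map $\eta$, the quadratic form $q$ and the symmetric tensor
$\sum_{\nu\ge1}A_\nu\otimes A_\nu$ determine one another, because
$\Tr(E_{ij}GE_{kl}G)=G_{jk}G_{li}$. If the tensor has rank $\min(r,n^2)$, it
determines $(A_\nu)_{\nu\ge1}$ up to $O_r(\C)$. If the $A_\nu$ are linearly
independent and $\sum_\nu\Tr(B_\nu GA_\nu G)\equiv0$, then
$B_\nu=\sum_\kappa\omega_{\nu\kappa}A_\kappa$ with $\omega$ skew-symmetric.
\item[(L2)] (Frobenius \cite{Fr}.) A linear map of $M_n$ that fixes $1$ and
preserves the determinant has the form $b\mapsto ubu^{-1}$ or
$b\mapsto ub^\top u^{-1}$.
\end{enumerate}
For $n=1$, the moments $m_1,m_2$ give $(A_0,\eta)$, and
Theorem~\ref{thm:complex} follows from (L1). For $r>n^2$, the pair $(A_0,\eta)$
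of a generic pencil also comes from a generic pencil with $n^2$ generators. By
(L1) we may therefore assume $n\ge2$ and $r\le n^2$ until
Section~\ref{sec:final}.

\begin{lemma}[Irreducibility]\label{lem:irr}
For general $P$, the solutions $(z,G)$ of \eqref{eq:dyson} with $z\neq0$ form an
irreducible curve.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the variety of all solutions $(P,z,G)$ with $z\ne0$. In the
variables $Y_\nu=GA_\nu$ the equation reads $zG=1+Y_0+\sum_{\nu\ge1}Y_\nu^2$.
Thus $(Y,z)$ identifies $\mathcal X$ with an open subset of $\cP\times\C$, and
$\mathcal X$ is irreducible. The graph of the Cauchy transform has the same
dimension, so it is Zariski dense in $\mathcal X$. Expansion at $z=\infty$
therefore embeds $\C(\mathcal X)$ in $\C(\cP)((1/z))$. The field $\C(\cP)$ is
algebraically closed in this field of Laurent series. Hence the generic fiber of
$\mathcal X\to\cP$ is geometrically irreducible, and so the general fiber is
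irreducible.
\end{proof}

The \emph{spectral curve} $C_P$ is the compact Riemann surface of this curve. Its
function field is generated by $z$ and the entries of the germ $G(z)$ at infinity.

For a direction $B\in\cP$, the derivative of $\Phi_P(G)$ with respect to $P$ is
\[
 f_B(G)=\Tr(B_0G)+\sum_{\nu\ge1}\Tr(B_\nu GA_\nu G).
\]
The non-crossing pairing rule gives
$(\mathrm{id}\otimes\varphi)[s_\nu(z-S_P)^{-1}]=G(z)A_\nu G(z)$. Consequently
\begin{equation}\label{eq:variation}
 \sum_{k\ge1}\frac{dm_k(B)}{k\,z^k}
 =(\Tr\otimes\varphi)\bigl(S_B(z-S_P)^{-1}\bigr)=f_B(G(z)).
\end{equation}
Let $\cT_P$ be the space of the functions $f_B(G)$ on $C_P$. It is spanned by the
entries of the matrices $GA_\nu G$, $\nu\ge1$, together with those of $G$ in the
shifted setting. Primes will denote objects attached to $P'$.

\begin{proposition}[What isospectral pencils share]\label{prop:share}
Let $P,P'$ be general and isospectral. There is a local biholomorphism $F$ of
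$\cP$ with $F(P)=P'$ and $m\circ F=m$. Moreover $C_P=C_{P'}$ as covers of the
$z$-line, $\cT_P=\cT_{P'}$, and on the common curve
\[
 f_B(G)=f'_{dF(B)}(G'),\qquad \Tr G=\Tr G',\qquad \det G=\det G'.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the Zariski closure of $m(\cP)$. By generic smoothness, $m$
is a submersion at every point above a smooth dense Zariski open subset of
$\mathcal Y$. The normal form of a submersion provides $F$. It preserves all
moments, so \eqref{eq:variation} gives the first identity as an identity of germs
at infinity. Thus $\cT_P=\cT_{P'}$. Since
\begin{equation}\label{eq:zG}
 zG=1+A_0G+\sum_{\nu\ge1}A_\nu\,(GA_\nu G),
\end{equation}
the function field of $C_P$ is generated by $z$ and $\cT_P$. So the curves agree.
The traces agree because the moments do.

By \eqref{eq:dyson},
\[
 d\log\det G=z\,d\Tr G-d\bigl(\Tr(A_0G)+q(G)\bigr).
\]
Hence the logarithmic differential of $\det G/\det G'$ is the differential of a
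meromorphic function, and has no residues. The ratio therefore has no zeros or
poles and is constant. It equals $1$, since both germs are asymptotic to
$z^{-1}1$.
\end{proof}

\begin{exa}[Proof of Theorem~\ref{thm:complex} for $n=2$]\label{ex:two}
Let $X^\#=\Tr(X)1-X$ be the adjugate, and put $\langle X,Y\rangle=\Tr(X^\#Y)$, so
that $\langle X,X\rangle=2\det X$. The operator $K(X)=\eta(X)^\#$ is symmetric
for this form. With $t=1/\det G$ and $a=A_0^\#$, equation \eqref{eq:dyson}
becomes
\[
 (t+K)G=z1-a .
\]

For generic $P$ the operator $K$ is diagonalizable. If $r\ge3$ its eigenvalues
are distinct, as multiples of the three Pauli matrices show. If $r=2$ they are
$\alpha,-\alpha,\beta,\beta$, nonzero and with $\beta\ne\pm\alpha$, as one sees
by scaling $A_1,A_2$ to diagonal form. Replacing $P$ by $b^{-1}P$ changes
$(K,1,a)$ into $(K,b^\#,a)$, up to isomorphism and scalar factors. Thus $1$ is in
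general position relative to the eigenspaces of $K$, and so is the pair $(1,a)$
in the shifted setting. Write $1_\lambda,a_\lambda$ for their components. Then
\[
 \Tr G=z\sum_\lambda\frac{\langle1_\lambda,1_\lambda\rangle}{t+\lambda}
       -\sum_\lambda\frac{\langle1_\lambda,a_\lambda\rangle}{t+\lambda},
 \qquad
 \frac2t=\sum_\lambda
 \frac{\langle z1_\lambda-a_\lambda,z1_\lambda-a_\lambda\rangle}{(t+\lambda)^2}.
\]

By Proposition~\ref{prop:share}, $P$ and $P'$ have the same $t$ and $\Tr G$. Also
$z\notin\C(t)$, because $t\sim z^2$ at infinity. The first formula therefore
determines the eigenvalues $\lambda$, hence their multiplicities, and the numbers
$\langle1_\lambda,1_\lambda\rangle\ne0$ and $\langle1_\lambda,a_\lambda\rangle$.
The second then determines $\langle a_\lambda,a_\lambda\rangle$. Witt's extension
theorem, applied in each eigenspace, gives an isometry carrying $(K,1,a)$ to
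$(K',1,a')$. It fixes $1$, so it commutes with $\#$. Now apply (L2) and (L1).
\end{exa}

\section{Rigidity from the data at the origin}\label{sec:origin}

From here until Section~\ref{sec:final} we assume $n\ge3$. In this section we
exclude centered binary pencils. Put
\[
 \Gamma(P)=\{G\in GL_n:\ G^{-1}+A_0+\eta(G)=0\},
\]
and note that $\Gamma(b^{-1}P)=\Gamma(P)\,b$.

\begin{lemma}[The curve detects the critical points]\label{lem:detect}
For general $P$, every point of $\Gamma(P)$ is a nondegenerate critical point of
$\Phi_P$. Consider the points $p\in C_P$ above $z=0$ at which all functions in
$\cT_P$ are regular and $\det G$ is finite and nonzero. Then $G$ is regular at
these points, and $p\mapsto G(p)$ maps them bijectively onto $\Gamma(P)$.
\end{lemma}

\begin{proof}
It suffices to prove nondegeneracy and the regularity of $G$. Indeed, a
nondegenerate critical point extends to a unique holomorphic solution near
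$z=0$, which lies on $C_P$ by Lemma~\ref{lem:irr}.

In the shifted setting, nondegeneracy is Sard's theorem for
$G\mapsto-G^{-1}-\eta(G)$, and the entries of $G$ belong to $\cT_P$.

In the centered setting $r\ge3$. A general pencil has $A_1$ invertible and is
\emph{stable}: there are no subspaces $U,V$ of the same dimension $k\in(0,n)$
with $A_\nu U\subset V$ for all $\nu$. This is because such pairs depend on
$2k(n-k)$ parameters and impose $rk(n-k)$ conditions. It follows that
$xA_\nu=A_\nu y$ for all $\nu$ forces $x=y\in\C1$. To see this, take for $U$ and
$V$ corresponding eigenspaces of the similar matrices $y$ and $x$.

Suppose that $Z$ is trace-orthogonal to the image of the derivative of $\eta(G)$
with respect to $(A_\nu)$. Then $GA_\nu Z+ZA_\nu G=0$ for all $\nu$. Hence
$-G^{-1}Z$ and $ZG^{-1}$ are the same scalar, and $Z=0$. So
$(P,G)\mapsto G^{-1}+\eta(G)$ is a submersion at these pencils, and Sard's
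theorem gives nondegeneracy for general $P$.

Let $w$ be a local coordinate at $p$. Write $G=g\diag(w^{e_1},\dots,w^{e_n})h$
with $g,h$ regular and invertible, and $e_1\le\dots\le e_n$. The condition on
$\det G$ gives $\sum e_i=0$. If $G$ has a pole, then
$\sum_{k=1}^{n-1}(e_k+e_{n-k})=-2e_n<0$, so $e_k+e_{n-k}<0$ for some $k$. Since
$GA_\nu G$ is regular, the upper left $k\times(n-k)$ block of $h(p)A_\nu g(p)$
vanishes for every $\nu$. This contradicts stability.
\end{proof}

The derivative of the critical value at $G\in\Gamma(P)$ in the direction $B$ is
$f_B(G)$. Theorem~B thus follows from Lemma~\ref{lem:detect} and the next
statement, which is proved in Section~\ref{sec:three} and
\S\ref{sec:shifted}.

\begin{theorem}\label{thm:moduli}
For general $P$, the function $f_B$ is constant on $\Gamma(P)$ if and only if $B$
is tangent to the scaling orbit of $P$. If $r\ge3$, then $\Gamma(P)$ spans $M_n$.
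\end{theorem}

One implication holds for every $P$. An infinitesimal rotation gives $f_B=0$, and
$B=xP+Py$ gives $f_B=-\Tr(x+y)$ on $\Gamma(P)$. For the converse and the spanning
property we shall use the following observation.
\begin{enumerate}
\item[($*$)] It suffices to prove them for one pencil, with $\Gamma(P)$ replaced
by a finite set of nondegenerate critical points.
\end{enumerate}
Indeed, these points persist under small perturbations of the pencil. The space
of $B$ with $f_B$ constant on them cannot grow in dimension, and the tangent
space of the orbit, which it contains, cannot drop in dimension.

\begin{proposition}[Matching of rescalings]\label{prop:psi}
Let $P,P'$ be generic and isospectral. There are a holomorphic map $\psi$ defined
near $1\in M_n$, with $\psi(1)=1$, and a bijection $G\mapsto G'$ from $\Gamma(P)$
to $\Gamma(P')$ such that:
\begin{enumerate}
\item[(i)] $b^{-1}P$ and $\psi(b)^{-1}P'$ are isospectral;
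\item[(ii)] their solution branches through $Gb$ and $G'\psi(b)$ have the same
trace and the same determinant near $z=0$.
\end{enumerate}
If $\psi$ is linear, then $P'\in\cG P$.
\end{proposition}

\begin{proof}
Let $F$ be as in Proposition~\ref{prop:share}, and let $Q$ be close to $P$. The
set of points described in Lemma~\ref{lem:detect} is the same for $Q$ and $F(Q)$.
Hence $f_B$ is constant on $\Gamma(Q)$ exactly when $f'_{dF(B)}$ is constant on
$\Gamma(F(Q))$. By Theorem~\ref{thm:moduli}, $F$ preserves the tangent spaces of
the scaling orbits. Near a generic point these orbits have constant dimension and
form a foliation, so $F$ maps local leaves to local leaves.

A local section of the orbit map now shows that $F(b^{-1}P)$ is a rotation of
$x(b)P'y(b)$, with $x,y$ holomorphic and $x(1)=y(1)=1$. Thus $\psi=(yx)^{-1}$
satisfies (i). For each $b$ near $1$, Proposition~\ref{prop:share} and
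Lemma~\ref{lem:detect} give a bijection satisfying (ii). There are finitely many
bijections, and for each of them (ii) is an analytic condition on $b$. So one
bijection works for all $b$.

At $z=0$, (ii) gives $\det G\det b=\det G'\det\psi(b)$, and so
$\det\psi(b)=\det b$. Suppose that $\psi$ is linear. By (L2), we may conjugate
and possibly transpose $P'$ so that $\psi(b)=b$. Here we use that $P'b^{-1}$ is
conjugate to $b^{-1}P'$. Then $xP$ and $xP'$ are isospectral for all $x$ near
$1$. Since
\[
 m_1(xP)=\Tr(xA_0),\qquad m_2(xP)=\Tr\bigl((xA_0)^2\bigr)+2q(x),
\]
we get $A_0=A_0'$ and $q=q'$. Apply (L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} for $r\ge3$]
By (ii), $\Tr(G'\psi(b))=\Tr(Gb)$ is linear in $b$ for every $G'\in\Gamma(P')$.
These matrices span $M_n$, so $\psi$ is linear.
\end{proof}

\part*{Part II. Speicher's equation near diagonal pencils}

\section{Diagonal pencils and their critical orbits}\label{sec:diag}

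Let $\rho\in\{2,3\}$, and let $D_1,\dots,D_\rho$ be diagonal matrices. Put
$v_i=((D_\nu)_{ii})_\nu\in\C^\rho$ and $c_{ij}=-v_i\cdot v_j$, where the dot
product is bilinear. The covariance map is $\eta_0(X)=-c\circ X$, with $\circ$
the entrywise product. The centered equation at the origin and its linearization
are
\begin{equation}\label{eq:diag}
 G^{-1}=c\circ G,\qquad L_G(Y)=G^{-1}YG^{-1}+c\circ Y .
\end{equation}
Invertible diagonal matrices act on the solutions by conjugation. Call an orbit
of this torus \emph{clean} if $\ker L_G$ is its tangent space.

\begin{lemma}[Persistence]\label{lem:LS}
Let $\Phi_0$ be the Dyson action of the diagonal pencil, and let $\Phi_1$ be
holomorphic. A nondegenerate critical point of the restriction of $\Phi_1$ to a
clean orbit extends to a holomorphic family of critical points of
$\Phi_0+\varepsilon\Phi_1$. These are nondegenerate for small $\varepsilon\neq0$.
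\end{lemma}

\begin{proof}
This is the Lyapunov--Schmidt reduction. Take coordinates $(u,w)$ in which the
orbit is $w=0$. The Hessian of $\Phi_0$ in $w$ is invertible, so the
$w$-equation has a solution $w=w(u,\varepsilon)=O(\varepsilon)$. The reduced
function is $\mathrm{const}+\varepsilon(\Phi_1(u,0)+O(\varepsilon))$. Apply the
implicit function theorem to its gradient divided by $\varepsilon$.
\end{proof}

We build block diagonal solutions of \eqref{eq:diag} from two kinds of blocks:
\begin{itemize}
\item a \emph{singleton} $\{j\}$, with $G_{jj}=\pm c_{jj}^{-1/2}$;
\item a \emph{pair} $\{j,k\}$, with $G_{jj}=G_{kk}=0$, $G_{jk}=\tau$ and
$G_{kj}=1/(c_{jk}\tau)$, where $\tau\in\C^*$.
\end{itemize}
The operator $L_G$ preserves each block of rows and columns. On a singleton it is
multiplication by $2c_{jj}$. On a pair it has determinant $c_{jj}c_{kk}-c_{jk}^2$
on the diagonal entries and rank one on the off-diagonal entries. The next lemma
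handles the remaining blocks.

\begin{lemma}[Off-diagonal blocks]\label{lem:off}
Let $G$ be block diagonal, with an invertible block $V$ on a set $I$ and a
singleton or pair block on a set $O$. Fix $V$ and the vectors $v_i$, $i\in I$,
with $c_{ii}\neq0$. Then $L_G$ is invertible on $I\times O$ and $O\times I$
unless $(v_j)_{j\in O}$ is a zero of a certain nonzero polynomial. This
polynomial is homogeneous in each $v_j$, and its coefficients lie in the field
generated by the fixed data.
\end{lemma}

\begin{proof}
Put $C_j=\diag(c_{ij})_{i\in I}$. For $O=\{j,k\}$, the determinant on $I\times O$
is
\[
 \det\begin{pmatrix}C_j&V^{-1}\\ c_{jk}V^{-1}&C_k\end{pmatrix}.
\]
For $O=\{j\}$, the same expression with $k=j$ is the product of the determinants
for the two signs. In both cases we can choose the vectors so that $c_{jk}=0$
while $C_j$ and $C_k$ are invertible, and then the expression is nonzero. The
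block $O\times I$ is dual to $I\times O$ under the trace form.
\end{proof}

Thus, for general $D_\nu$, every solution made of singletons and pairs lies on a
clean orbit. For $\rho=3$ we also need blocks of size three. For a diagonal
matrix $t$ and a function $f$ on $M_n$, write
\[
 \partial_tf(G)=\frac{d}{du}\Big|_{u=0}f(e^{ut}Ge^{-ut}).
\]

\begin{lemma}[Triple blocks]\label{lem:triple}
Let $\rho=3$, $r\ge4$ and $q_1(G)=\frac12\sum_{\nu=4}^r\Tr(X_\nu GX_\nu G)$. Let
the $D_\nu$ and the $X_\nu\in M_n$ be general. For every set $I$ of three indices
there is a clean orbit $\{\tau G\tau^{-1}\}$, $\tau=\diag(\tau_i)$, where $G$ has
a block without zero entries on $I$ and singletons elsewhere. It can be chosen so
that the set $\Sigma$ of nondegenerate critical points of $q_1$ on it satisfies
the following.
\begin{enumerate}
\item[(i)] If $r=4$, the six functions $\tau_i/\tau_j$ with $i\ne j$ in $I$ are
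linearly independent on $\Sigma$.
\item[(ii)] If $r\ge5$, every quadratic form that vanishes on $\Sigma$ agrees on
the orbit with some $\partial_tq_1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:triple}.

\section{Three or more generators: the quadrics through the critical points}
\label{sec:three}

We prove Theorem~\ref{thm:moduli} for $3\le r\le n^2$. Take $\rho=2$ if $r=3$,
and $\rho=3$ otherwise. Choose general diagonal $D_1,\dots,D_\rho$ and general
$X_{\rho+1},\dots,X_r\in M_n$. These $r$ matrices are linearly independent.
Consider
\[
 P_\varepsilon=(0,D_1,\dots,D_\rho,\sqrt\varepsilon X_{\rho+1},\dots,
 \sqrt\varepsilon X_r).
\]
Its action is $\Phi_0+\varepsilon q_1$, where
$q_1=\frac12\sum_\nu\Tr(X_\nu GX_\nu G)$. The space $\cQ$ of quadratic forms
$f_B$ with $B_0=0$ is the same for all $\varepsilon\ne0$.

Let $\Gamma_0$ be the set of nondegenerate critical points of $q_1$ on the orbits
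made of singletons and at most two pairs, and, if $r\ge4$, on the orbits of
Lemma~\ref{lem:triple}. It contains the $2^n$ diagonal solutions. It also has the
following properties.
\begin{enumerate}
\item[(P1)] Each orbit with one pair contains four points of $\Gamma_0$.
\item[(P2)] On each orbit with two pairs, with coordinates $\tau,\tau'$, the four
functions $\tau^{\pm1}\tau'^{\pm1}$ are linearly independent on the points of
$\Gamma_0$.
\end{enumerate}
Both conditions are open, so one example for each orbit suffices. Take
$X_r=E_{ij}+E_{ji}$, respectively $X_r=E_{ij}+E_{ji}+E_{kl}+E_{lk}$, and let the
other $X_\nu$ vanish. Up to a constant, each pair contributes
$\frac12(\tau^2+c_{ij}^{-2}\tau^{-2})$ to $q_1$. Its critical points are the
simple roots of $\tau^4=c_{ij}^{-2}$, and both properties follow. The diagonal
solutions and (P1) show that $\Gamma_0$ spans $M_n$.

Let $\cI_0\subset\cQ$ be spanned by the entries of $(c\circ G)G$, the entries of
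$G(c\circ G)$, and the forms $\partial_tq_1$. All of these are constant on
$\Gamma_0$.

\begin{proposition}\label{prop:quadrics}
Every $f\in\cQ$ that is constant on $\Gamma_0$ belongs to $\cI_0$.
\end{proposition}

\begin{proof}
We reduce $f$ to zero by subtracting elements of $\cI_0$. Write $f[\,\cdot\,]$
for the coefficient of a monomial in $f$.

\step{Step 1: Diagonal solutions.}
Varying the signs gives $f[G_{ii}G_{jj}]=0$ for $i\ne j$. By subtracting
multiples of $((c\circ G)G)_{ii}$ we arrange that $f[G_{ii}^2]=0$. The constant
value of $f$ on $\Gamma_0$ is now zero.

\step{Step 2: One pair.}
Take an orbit with the single pair $\{i,j\}$, and put $\tau=G_{ij}$. Both $f$ and
$\tau\,dq_1/d\tau$ restrict to Laurent polynomials with exponents in $[-2,2]$.
The second has four simple nonzero roots, and the first vanishes at them. So
$f=\theta_{ij}\,\tau\,dq_1/d\tau$ on this orbit. The coefficient of $\tau^2$
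shows that $\theta_{ij}$ does not depend on the signs of the singletons. Also
$\theta_{ji}=-\theta_{ij}$. Comparing coefficients and varying the signs, we get
\begin{equation}\label{eq:theta}
 f[G_{ij}^2]=2\theta_{ij}\,q_1[G_{ij}^2],\qquad
 f[G_{ij}G_{kk}]=\theta_{ij}\,q_1[G_{ij}G_{kk}],\qquad
 f[G_{ij}G_{ji}]=0
\end{equation}
for $k\notin\{i,j\}$.

\step{Step 3: The relation $\theta_{ij}=\theta_{ik}+\theta_{kj}$.}
Let $r\ge5$. By Lemma~\ref{lem:triple}(ii), $f=\partial_tq_1$ on the orbit of the
triple $\{i,j,k\}$. The character $(\tau_i/\tau_j)^2$ comes only from $G_{ij}^2$.
So $\theta_{ij}=t_i-t_j$ within this triple, which gives the relation.

Let $r\le4$. There is then a single matrix $X=X_r$, and
\begin{equation}\label{eq:form}
 f=\Tr(BGXG)+\sum_{\nu\le\rho}\Tr(B_\nu GD_\nu G).
\end{equation}
Call a monomial $G_{ik}G_{kj}$, with arbitrary indices, a \emph{path}. The sum
over $\nu$ contains only paths. The first two identities of \eqref{eq:theta}
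therefore read
\[
 B_{ji}=\theta_{ij}X_{ji},\qquad
 B_{ki}X_{jk}+B_{jk}X_{ki}=\theta_{ij}X_{ki}X_{jk}.
\]
Substituting the first into the second gives the relation again.

In all cases $\theta_{ij}=t_i-t_j$ for one diagonal matrix $t$. We subtract
$\partial_tq_1$, so that every $\theta_{ij}$ is zero. Next, for $i\neq j$, we
subtract multiples of $\sum_kc_{ik}G_{ik}G_{kj}$ and $\sum_kc_{kj}G_{ik}G_{kj}$
to remove $G_{ii}G_{ij}$ and $G_{ij}G_{jj}$. This is possible because
$c_{ii}c_{jj}\ne c_{ij}^2$. Now $f$ contains no monomial with at most two
distinct indices, and no monomial $G_{ij}G_{kk}$. If $r\le4$, the matrix $B$ in
\eqref{eq:form} is now diagonal, so $f$ contains only paths.

\step{Step 4: The case $r=3$.}
Denote diagonal parts by a superscript $d$. The vanishing of all
$f[G_{ij}G_{ji}]$ says that $B\cdot X^d+B_1^d\cdot D_1+B_2^d\cdot D_2=0$ in the
symmetric square of the space of diagonal matrices. Reduce modulo $D_1,D_2$.
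Since $X^d$ is not in their span, $B$ must be. Hence the first term of
\eqref{eq:form} can be absorbed in the sum, and
\[
 f=\sum_{i\ne j}\sum_k(w_{ij}\cdot v_k)\,G_{ik}G_{kj},\qquad w_{ij}\in\C^2 .
\]
The terms with $k=i$ and $k=j$ vanish, and $v_i,v_j$ span $\C^2$. So $f=0$.

\step{Step 5: The case $r=4$.}
Only paths with three distinct indices remain. On the orbit of a triple, its six
paths $G_{ik}G_{kj}$ are nonzero multiples of the six characters $\tau_i/\tau_j$,
and all other remaining paths vanish. Lemma~\ref{lem:triple}(i) gives $f=0$.

\step{Step 6: The case $r\ge5$.}
Since $\theta=0$, the argument of Step~3 shows that $f$ vanishes on the orbit of
each triple. The remaining monomials with three distinct indices are
$G_{ik}G_{kj}$, $G_{ij}G_{ik}$ and $G_{ji}G_{ki}$. On the orbit of their triple
they are nonzero multiples of distinct characters, while all other remaining
monomials vanish there. So their coefficients are zero. Only the monomials
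$G_{ij}G_{kl}$ with four distinct indices are left, and (P2) removes them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli} for $r\ge3$]
For small $\varepsilon\ne0$, Lemma~\ref{lem:LS} deforms $\Gamma_0$ to a set
$\Gamma_\varepsilon$ of nondegenerate critical points for $P_\varepsilon$. It
still spans $M_n$. Let $\mathcal N_\varepsilon\subset\cQ$ consist of the forms
that are constant on $\Gamma_\varepsilon$. Let
$\cI_\varepsilon\subset\mathcal N_\varepsilon$ be the span of the entries of
$\eta(G)G$ and $G\eta(G)$, where $\eta$ is the covariance map of $P_\varepsilon$.
This is the space of forms $f_{xP_\varepsilon+P_\varepsilon y}$.

The diagonal part of the action is torus invariant. Hence
$\partial_tq_1=\varepsilon^{-1}\Tr(t[G,\eta(G)])$ lies in $\cI_\varepsilon$. So
each generator of $\cI_0$ is a limit of elements of $\cI_\varepsilon$.
Semicontinuity of rank and Proposition~\ref{prop:quadrics} give
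\[
 \dim\mathcal N_\varepsilon\le\dim\cI_0\le\dim\cI_\varepsilon ,
\]
and therefore $\mathcal N_\varepsilon=\cI_\varepsilon$.

Suppose that $f_B$ is constant on the nondegenerate critical points
$\pm\Gamma_\varepsilon$. Its odd part $\Tr(B_0G)$ vanishes there, so $B_0=0$.
Then $f_B\in\cI_\varepsilon$, and by (L1) the direction $B$ is tangent to the
scaling orbit. Observation ($*$) finishes the proof in both settings.
\end{proof}

\section{Binary pencils: reconstruction from cycles}\label{sec:binary}

A generic binary pencil is conjugate to $b^{-1}(a,D_1,D_2)$ with $D_1,D_2$
diagonal, where $a=0$ in the centered setting. After rescaling the rows we may
write $v_i=\frac12(\mathrm i(d_i+d_i^{-1}),\,d_i-d_i^{-1})$, so that
\[
 c_{ij}=\tfrac12(d_i/d_j+d_j/d_i),\qquad c_{ii}=1 .
\]
We may take the $d_i$, the entries of $b$ and, in the shifted setting, the
entries of $a$ to be algebraically independent. In terms of $W=Gb^{-1}$,
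equation \eqref{eq:dyson} becomes
\begin{equation}\label{eq:W}
 W^{-1}=zb-a+c\circ W .
\end{equation}
Multiply by $W$ on either side and compare diagonal entries. This gives
\begin{equation}\label{eq:ward}
 [\,zb-a,W\,]_{ii}=0\qquad\text{for all } i .
\end{equation}

\subsection{Regular branches at the origin}\label{sec:branches}

In this subsection and the next, $a=0$.

Every solution of $W^{-1}=c\circ W$ consists of singletons and pairs. To see
this, put $U=W\diag(d_i)^{-1}$ and $E=\diag(d_i^2)$. Then $2U^{-1}=EU+UE$. So
$U^2$ commutes with $E$, and $U^2=\diag(\lambda_i)$. The equation becomes
$(2/\lambda_i-d_i^2-d_j^2)U_{ij}=0$. Hence each row of $U$ has one nonzero entry,
and the corresponding permutation $\sigma$ is an involution. The matrices
$WD_1W$ and $WD_2W$ depend only on $\sigma$, and they determine it.

On a holomorphic branch of \eqref{eq:W} at $z=0$, identity \eqref{eq:ward} forces
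$b_{ij}W_{ji}(0)=b_{ji}W_{ij}(0)$ for each pair. These are the equations for the
critical points of $\Tr(bW)$ on the orbit, and those points are nondegenerate. By
Lemma~\ref{lem:LS} each of them occurs. Write $\delta_k=\pm1$ for the singleton
entries and $\gamma_{ij}=2(b_{ij}b_{ji}/c_{ij})^{1/2}$. At $z=0$ we obtain
\begin{equation}\label{eq:values}
 \Tr G=\sum_{\sigma k=k}\delta_kb_{kk}+\sum_{\text{pairs}}\pm\gamma_{ij},
 \qquad
 \det G=\det b\prod_{\sigma k=k}\delta_k\prod_{\text{pairs}}\frac{-1}{c_{ij}} .
\end{equation}
An involution with $l$ pairs thus yields exactly $2^{n-l}$ values of $\Tr G$.

Let $W=\delta+zW_1+z^2W_2+\cdots$ be the branch through $\delta=\diag(\delta_i)$.
Then $L_\delta W_1=-b$ and $L_\delta W_2=\delta W_1\delta W_1\delta$. Hence
\begin{equation}\label{eq:taylor}
 (W_1)_{ij}=\frac{-b_{ij}}{c_{ij}+\delta_i\delta_j},\qquad
 \Tr G=\Tr(b\delta)+z\Tr(bW_1)-z^2\Tr\bigl((\delta W_1)^3\bigr)+O(z^3).
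\end{equation}
Fix distinct $i,j,k$, multiply by $\delta_i\delta_j\delta_k$ and average over all
signs. Only terms involving all three indices survive. Using
$1/(c\pm1)=(c\mp1)/(c^2-1)$, we find
\begin{equation}\label{eq:fourier}
 2^{-n}\sum_\delta\delta_i\delta_j\delta_k\Tr G
 =\frac{3(c_{ij}c_{jk}c_{ki}-1)}{(c_{ij}^2-1)(c_{jk}^2-1)(c_{ki}^2-1)}\,
 \Theta_{ijk}\,z^2+O(z^3),
\end{equation}
where $\Theta_{ijk}=b_{ij}b_{jk}b_{ki}+b_{ji}b_{kj}b_{ik}$.

\begin{lemma}[Short cycles determine a matrix]\label{lem:cycles}
Let $b$ be general. If $b'$ has the same values of $b_{ii}$, $b_{ij}b_{ji}$ and
$\Theta_{ijk}$, then $b'$ is diagonally conjugate to $b$ or to $b^\top$.
\end{lemma}

\begin{proof}
The two summands of $\Theta_{ijk}$ are determined up to order, since their sum
and product are known. Put $h_{ij}=b'_{ij}/b_{ij}$ and
$\omega_{ijk}=b_{ji}b_{kj}b_{ik}/(b_{ij}b_{jk}b_{ki})$. Then $h_{ij}h_{ji}=1$ and
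$h_{ij}h_{jk}h_{ki}=\omega_{ijk}^{e}$, where $e\in\{0,1\}$ depends on the
triangle. The product of the left sides over the oriented faces of a tetrahedron
is $1$. For general $b$, no nonempty proper subset of the four corresponding
$\omega$'s has product $1$. So $e$ is the same on all four faces, and hence on
all triangles. Replacing $b$ by $b^\top$ if necessary, we may assume $e=0$. Then
$h_{ij}=h_{i1}/h_{j1}$.
\end{proof}

\subsection{Centered binary pencils}\label{sec:centered}

Binary pencils are not stable, so the proof of Lemma~\ref{lem:detect} does not
apply. We separate the regular branches from the others by counting.

Call $p\in C_P$ \emph{admissible} if $z$ has a simple zero at $p$, all functions
in $\cT_P$ are regular at $p$, and $\det G(p)$ is finite and nonzero. Two
admissible points belong to the same \emph{class} if every function in $\cT_P$
takes the same value at both. The \emph{weight} of a class is the number of
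values of $\Tr G$ on it. By \eqref{eq:zG}, $M=(zW)(p)$ is finite and depends only
on the class. The classes with $M=0$ are those of \S\ref{sec:branches}. They
correspond to involutions and have weights $2^{n-l}$.

\begin{lemma}[Branches with a pole]\label{lem:pole}
A class with $M\ne0$ has weight at most $2^{n-2}$.
\end{lemma}

\begin{proof}
\step{Step 1: The orders of the entries.}
Let $p$ belong to the class. The matrices $Y_\nu=WD_\nu W$ are regular at $p$,
and $Y_1(p)$ is invertible. So $WD_2D_1^{-1}W^{-1}=Y_2Y_1^{-1}$ is regular. Its
eigenvalues are distinct constants, so a regular invertible matrix diagonalizes
it. Hence $W=g\,z^{e}$, with $g$ regular and invertible and
$z^e=\diag(z^{e_i})$. From $Y_1=gD_1z^eW$ we see that $z^eW$ is also regular and
invertible. Since $zW$ is regular, it follows that
\[
 e_i\in\{-1,0,1\},\qquad \ord_pW_{ij}\ge\max(e_j,-e_i).
\]
Let $I,J,K$ be the sets on which $e_i=1,-1,0$ respectively. Then $|I|=|J|\ge1$.

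\step{Step 2: A regular rescaling.}
Put $z=\zeta^2$, $\widetilde W_{ij}=\zeta^{e_i-e_j}W_{ij}$ and
$\tilde b_{ij}=\zeta^{2+e_i-e_j}b_{ij}$. The order of $\widetilde W_{ij}$ in
$\zeta$ is at least $|e_i+e_j|$. Thus
\[
 \widetilde W^{-1}=\tilde b+c\circ\widetilde W,\qquad
 \widetilde W=V_0+\zeta V_1+\cdots,\qquad
 \tilde b=\beta_0+\zeta\beta_1+\zeta^2\beta_2+\cdots .
\]
Here $\beta_0$ is the $J\times I$ block of $b$, and $\beta_1$ consists of its
blocks $J\times K$ and $K\times I$. The matrix $V_0$ is invertible and is
supported on $I\times J$, $J\times I$ and $K\times K$.

The $I\times J$ block of $V_0$ is the only nonzero block of $M$, and we denote it
by $M$ too. As it is invertible, the class determines $I$ and $J$. At order zero
the equation shows that the $J\times I$ block of $V_0$ is $(c\circ M)^{-1}$, and
that
\[
 b_{JI}=M^{-1}-c\circ(c\circ M)^{-1}.
\]
The $|I|^2$ entries of $b_{JI}$ are algebraically independent over the $d_i$. So
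the $|I|^2$ entries of $M$ are algebraic over $b_{JI}$ and $(d_i)_{i\in I\cup J}$.

The $K\times K$ block $W_K$ of $V_0$ solves \eqref{eq:diag}, so it consists of
singletons and pairs. The class determines its involution, because $W_KD_\nu W_K$
is the $K\times K$ block of $Y_\nu(p)$.

\step{Step 3: The matrix $V_0$ determines the trace.}
At order one, $L_{V_0}V_1=-\beta_1$. By Step~2 the $d_j$ with $j\in K$ are
algebraically independent over $M$ and $(d_i)_{i\in I\cup J}$, so
Lemma~\ref{lem:off} applies. Thus $V_0$ determines the entries of $V_1$ between
$K$ and $I\cup J$. By \eqref{eq:ward}, $\sum_{i,j}(e_i-e_j)b_{ij}W_{ji}=0$.
Therefore
\[
 \Tr(bW)=\frac1{2\zeta}\Tr\Bigl(\frac{d\tilde b}{d\zeta}\,\widetilde W\Bigr)
 =\tfrac12\Tr(\beta_1V_1)+\Tr(\beta_2V_0)+O(\zeta),
\]
where we used $\Tr(\beta_1V_0)=0$. So $V_0$ determines $\Tr G(p)$.

\step{Step 4: Counting.}
Each singleton in $K$ has two possible signs. For a pair $\{j,k\}\subset K$ with
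coordinate $\tau=W_{jk}(p)$, identity \eqref{eq:ward} at the index $j$ gives
\[
 \frac{b_{jk}}{c_{jk}\tau}-b_{kj}\tau
 +\sum_{i\in I}b_{ji}(V_1)_{ij}-\sum_{i\in J}(V_1)_{ji}b_{ij}=0 .
\]
The entries of $V_1$ occurring here do not depend on the other blocks of $W_K$,
or on $b_{kj}$. By torus covariance of $L_{V_0}$ they are linear combinations of
$1,\tau,\tau^{-1}$. The coefficient of $\tau$ in the equation is nonzero, since
$b_{kj}$ is independent of the other data. So there are at most two values of
$\tau$. Altogether $V_0$ takes at most $2^{|K|}\le2^{n-2}$ values on the class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex} for centered binary pencils]
By Proposition~\ref{prop:share}, $P$ and $P'$ have the same admissible points,
classes and weights. By Lemma~\ref{lem:pole}, weight $2^n$ singles out the class
of the identity, and weight $2^{n-1}$ singles out the classes of transpositions.

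If $x_1,\dots,x_l$ are linearly independent over $\Q$, the set $\{\sum\pm x_i\}$
determines $\{\pm x_i\}$, since it is the vertex set of a parallelotope with
edges $2x_i$. Apply this to \eqref{eq:values} for the identity class. After
permuting the indices for $P'$ and changing the signs of some rows of
$b',D_1',D_2'$, we get $b'_{ii}=b_{ii}$. Each point of this class then has the
same signs $\delta$ for both pencils, and so $\det b=\det b'$.

Suppose that the class of the transposition $(ij)$ for $P$ is that of $(kl)$ for
$P'$. Then
\[
 \{\pm b_{uu}\}_{u\ne i,j}\cup\{\pm\gamma_{ij}\}
 =\{\pm b_{uu}\}_{u\ne k,l}\cup\{\pm\gamma'_{kl}\}.
\]
Since $\gamma_{ij}\ne\pm b_{uu}$, this gives $\gamma_{ij}=\pm\gamma'_{kl}$ and
$\{k,l\}=\{i,j\}$. The singleton signs agree at each point, so the determinants
in \eqref{eq:values} give $c_{ij}=c'_{ij}$. Hence also
$b_{ij}b_{ji}=b'_{ij}b'_{ji}$. Finally, \eqref{eq:fourier} gives
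$\Theta_{ijk}=\Theta'_{ijk}$. Lemma~\ref{lem:cycles} and (L1) show that
$P'\in\cG P$.
\end{proof}

\subsection{Shifted binary pencils}\label{sec:shifted}

\begin{proof}[Proof of Theorem~\ref{thm:moduli} for $r=2$]
For fixed small $z\neq0$, consider the pencils $(-zb,D_1,D_2)$ with parameters
$(b,d)$ near a generic point. The tangent space of this family and that of the
scaling orbit together span $\cP$. Indeed, $v_i,v_j$ span $\C^2$ for $i\ne j$,
and so do $v_i$ and $\partial v_i/\partial d_i$. Hence we need only consider
directions $B$ tangent to the family.

The branches of \S\ref{sec:branches} give nondegenerate critical points. Their
critical values $\Phi(z)$ satisfy $\Phi(0)=\log\det W(0)-n/2$ and
$d\Phi/dz=-\Tr(bW)$. Form the following combinations of critical values, each
with coefficients summing to zero:
\begin{itemize}
\item the difference between a branch of $(ij)$ and a branch of the identity;
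\item the difference between two branches of the identity that differ only in
$\delta_i$;
\item the difference between two branches of $(ij)$ that differ only in the sign
of $\gamma_{ij}$;
\item the signed average over $\delta$ used in \eqref{eq:fourier}.
\end{itemize}
Divide their differentials in $(b,d)$ by $1,z,z,z^3$ respectively, and let
$z\to0$. By \eqref{eq:values}--\eqref{eq:fourier}, the limits have the same span
as the differentials of $c_{ij}$, $b_{ii}$, $b_{ij}b_{ji}$ and $\Theta_{ijk}$. By
Lemma~\ref{lem:cycles} and generic smoothness, their common kernel consists of
the diagonal conjugations of $b$ and the common rescaling of the $d_i$. The
latter is a rotation of the generators. These directions are tangent to the
scaling orbit, so they lie in the kernel for every $z$. By semicontinuity they
form the whole kernel for small $z\ne0$. Now apply ($*$).
\end{proof}

Let $N(a)=\{[t,a]:t\text{ diagonal}\}$. For general $(a,d)$ we claim that
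\begin{equation}\label{eq:perp}
 \Tr(YW)=0\ \text{ for all }W\in\Gamma(a,D_1,D_2)
 \quad\Longrightarrow\quad Y\in N(a).
\end{equation}
The first assertion of Theorem~\ref{thm:moduli} is invariant under scaling, so it
applies to this pencil and to $B=(Y,0,0)$. It gives $Y=xa+ay$, where
$x_{ij}v_j+y_{ij}v_i=0$ for $i\neq j$ and $(x_{ii}+y_{ii})v_i+\omega v_i=0$, with
$\omega$ skew-symmetric. Thus $x$ and $y$ are diagonal. Taking the dot product of
the last equation with $v_i$ gives $y=-x$, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{thm:complex} for shifted binary pencils]
We show that the map $\psi$ of Proposition~\ref{prop:psi} is linear.

\step{Step 1: The map $\psi$ is locally invertible.}
Suppose that $d\psi(h)=0$ at $1$. By \eqref{eq:variation} and \eqref{eq:zG},
$f_{hP}=\Tr(h(zG-1))$ vanishes on $C_P$. Evaluating at a point of $\Gamma(P)$
gives $\Tr h=0$, so $\Tr(hG)\equiv0$. Conjugate $P$ to its normal form
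\eqref{eq:W}, and conjugate $h$ with it. By Lemma~\ref{lem:irr} and
\eqref{eq:perp}, $Y=bh$ lies in $N(a-zb)$ for all but finitely many $z$. Hence
$Y_{ii}=0$ and $Y_{ij}(a-zb)_{ji}+Y_{ji}(a-zb)_{ij}=0$ for all $z$. As $a$ and
$b$ are generic, $Y=0$.

\step{Step 2: Two Taylor coefficients.}
From now on $b$ is the variable of $\psi$, and $a,D_\nu$ refer to $P'$. Write
$P'=x(a,D_1,D_2)y$ and $\chi(b)=x^{-1}\psi(b)y^{-1}$. For
$W\in\Gamma(a,D_1,D_2)$, the trace of the corresponding branch of
$\psi(b)^{-1}P'$ is
\[
 \Tr(\chi W)-z\Tr(\chi L_W^{-1}\chi)+O(z^2).
\]
By Proposition~\ref{prop:psi}(ii), the two coefficients equal the analogous ones
for $b^{-1}P$. They are therefore a linear form and a quadratic form in $b$. The
first fact and \eqref{eq:perp} give
\[
 \chi(b)=\Lambda b+[t,a],
\]
with $\Lambda$ linear and $t=t(b)$ diagonal and holomorphic. Torus covariance of
\eqref{eq:W} gives $L_W^{-1}[t,a]=[t,W]$. So the second fact says that $\Tr(RW)$
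is a quadratic form in $b$ for every $W$, where
\[
 R=2[t,\Lambda b]+[t,[t,a]] .
\]

\step{Step 3: Removing the square roots.}
The functional $Y\mapsto Y_{ij}/a_{ij}+Y_{ji}/a_{ji}$ vanishes on $N(a)$. By
\eqref{eq:perp} it is a linear combination of the functionals $\Tr(\,\cdot\,W)$,
so its value at $R$ is a quadratic form in $b$. Put
\[
 \ell_{ij}=\frac{(\Lambda b)_{ij}}{a_{ij}}-\frac{(\Lambda b)_{ji}}{a_{ji}},
 \qquad
 \xi_{ij}=\frac{\chi_{ij}}{a_{ij}}-\frac{\chi_{ji}}{a_{ji}}
 =\ell_{ij}+2(t_i-t_j).
\]
The value at $R$ equals $\frac12(\xi_{ij}^2-\ell_{ij}^2)$. Thus $\xi_{ij}^2$ is a
quadratic form in $b$, while $\xi_{ij}+\xi_{jk}+\xi_{ki}$ is linear in $b$.

Take distinct $i,j,k$ and apply the normalized field trace down to $\C(b)$. It
kills those of the three summands that are not rational functions, and it fixes
the others. So the irrational summands add up to zero. If there were any, this
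would be a nontrivial linear relation among the entries of $\chi$, contrary to
Step~1. Hence each $\xi_{ij}$ is rational, and therefore linear. So the
differences $t_i-t_j$ are linear, and so is $\psi$.
\end{proof}

\section{Rigidity and recovery of Hermitian pencils}\label{sec:final}

Theorem~\ref{thm:complex} is now proved for all $n\ge1$ and $r\ge2$. It remains
to allow a non-generic competitor and to return to Hermitian pencils.

\begin{proof}[Proof of Theorem~A]
Let $P\in\cP$ be generic. The fiber of $m$ through $P$ is smooth, of pure
dimension $\dim\cP-\dim\mathcal Y$, and $m(P)$ has transcendence degree
$\dim\mathcal Y$ over $\Q$. So generic pencils are dense in each component of the
fiber. By Theorem~\ref{thm:complex}, the fiber is the closure of $\cG P$.
Consequently:
\begin{enumerate}
\item[(1)] every $\cG$-invariant polynomial is constant on the fiber through $P$;
\item[(2)] $\ker dm_P$ is the tangent space of $\cG P$.
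\end{enumerate}
The ring of invariants has finitely many generators, with rational coefficients.
So both conditions are constructible over $\Q$, and they hold for general $P$.

Next fix $n'<n$, and let $Z$ be the set of vectors $m(P')=m(P'\oplus0)$ with $P'$
of size $n'$. The invariant $\det\eta(1)$ vanishes at $P'\oplus0$ but not at a
generic pencil. By (1), $Z$ is not dense in $\mathcal Y$, and so
$\dim Z<\dim\mathcal Y$. Hence for general $P$:
\begin{enumerate}
\item[(3)] $m(P)/n\ne m(P')/n'$ for every pencil $P'$ of size $n'<n$.
\end{enumerate}

Choose a nonzero polynomial $\Delta$ such that (1)--(3) hold where $\Delta\ne0$.
Hermitian pencils form a real form of $\cP$, so $\Delta$ does not vanish
identically on them. Let $P,P'$ be as in Theorem~A. By (3), $P'$ has size $n$. By
(1), $P$ and $P'$ have the same $\cG$-invariants. The compact group $\mathcal K$
of Definition~\ref{def:equiv} is Zariski dense in $\cG$, so its invariant
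polynomials extend to $\cG$-invariants. Invariant polynomials separate the orbits
of a compact group. Therefore $P'\in\mathcal KP$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\widehat m=(N^{-1}\Tr H_N^k)_{k\le k_0}$. By the genus expansion, the
normalized trace of a word in independent GUE matrices has variance $O(N^{-2})$,
and its mean differs from the semicircular value by $O(N^{-2})$ \cite{MiS}. Hence
$\mathbb E|\widehat m-m(P)|^2=O(N^{-2})$. For Hermitian $Q$ we have
$m_2(Q)=\|Q\|^2$, so a minimizer exists. It satisfies
\[
 |m(\widehat P_N)-m(P)|\le2|\widehat m-m(P)| .
\]

It remains to show that $\operatorname{dist}(Q,\mathcal KP)\le C|m(Q)-m(P)|$ when
the right side is small. By compactness and Theorem~A, such a $Q$ is close to
$\mathcal KP$. Move $Q$ by $\mathcal K$ so that $P$ is a nearest point of the
orbit. Then $Q-P$ is normal to the orbit. By (2), $dm_P$ is injective on the
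normal space, and Taylor's formula gives the bound.
\end{proof}

\appendix

\section{Computations for triple blocks}\label{app:triple}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
Let $I=\{1,2,3\}$. We give one example for each assertion and check that it
survives small perturbations.

\step{Step 1: A clean orbit.}
Let $\mathbf 1=(1,1,1)^\top$, $p=\frac13\mathbf1\mathbf1^\top$ and $p'=1-p$. The
matrix $V=1+3p$ has entries $2$ on the diagonal and $1$ elsewhere, and
$V^{-1}=p'+\frac14p$. It solves \eqref{eq:diag} with $c_{ii}=\frac38$ and
$c_{ij}=-\frac14$ for $i\ne j$. Any symmetric $3\times3$ matrix $c$ comes from
vectors $v_i\in\C^3$. Writing $Y^d$ for the diagonal part of $Y$, we have
\[
 L_V(Y)=\tfrac34\,p'Yp'-\tfrac3{16}\,pYp+\tfrac58\,Y^d .
\]
Suppose that $L_V(Y)=0$. Then $p'Y^dp=0$, so $Y^d=\lambda1$. It follows that
$p'Yp'=-\frac56\lambda p'$ and $pYp=\frac{10}3\lambda p$. Taking traces gives
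$3\lambda=\frac53\lambda$, so $\lambda=0$. Hence
$Y=y\mathbf1^\top-\mathbf1y^\top$ with $y\cdot\mathbf1=0$. This kernel is the
tangent space of the orbit. Choose the other $v_j$ general and add singletons.
By Lemma~\ref{lem:off}, the resulting orbit is clean.

The kernel contains no nonzero symmetric matrix. So the implicit function theorem
continues $V$ to a symmetric solution for all nearby $c$, and the orbit stays
clean. Nondegenerate critical points of $q_1$, and lower bounds for the rank of
evaluation at them, also persist.

On the orbit of $V$, put $(u_1,u_2,u_3)=(G_{21},G_{32},G_{13})$. Then
$u_1u_2u_3=1$, and the $u_i^{\pm1}$ are the six characters $\tau_i/\tau_j$. For
$X=E_{12}+E_{23}+E_{31}$ we compute
\begin{equation}\label{eq:cyc}
 \tfrac12\Tr(XGXG)=\sum_i\bigl(\tfrac12u_i^2+2u_i^{-1}\bigr),
 \qquad \Tr(XG^2)=5\sum_iu_i .
\end{equation}

\step{Step 2: The case $r=4$.}
Take $X_4=X$. A point is critical when the three numbers $u_i^2-2/u_i$ agree.
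This holds at the nine points $w(1,1,-3)$, $w(1,-3,1)$, $w(-3,1,1)$ with
$w^3=-\frac13$. In logarithmic coordinates the Hessian is
$\sum(2u_i^2+2/u_i)x_i^2$ on the plane $\sum x_i=0$. Its coefficients are
proportional to a permutation of $(1,1,-5)$, so it is nondegenerate.

Suppose that $\sum_i(\alpha_iu_i+\alpha_i'/u_i)$ vanishes at these points.
Varying $w$ shows that the two parts vanish separately. The permutations of
$(1,1,-3)$ span $\C^3$, and so do those of $(1,1,-\frac13)$. Thus
$\alpha=\alpha'=0$, which proves (i).

\step{Step 3: The case $r\ge5$.}
Take $X_4=X-\frac25\,1$ and $X_5=X^\top-\frac25\,1$, and let the other $X_\nu$
vanish. By \eqref{eq:cyc} and its transpose, the terms $u_i^{\pm1}$ cancel, and
\[
 q_1=\mathrm{const}+\tfrac12h(\tau_1^2,\tau_2^2,\tau_3^2),
 \qquad h(y)=\sum_{i\ne j}y_i/y_j .
\]
The function $h$ is critical at the four sign points $(1,\pm1,\pm1)$, and at the
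two points $(1,\omega,\omega^2)$ with $\omega$ a primitive cube root of unity. In
logarithmic coordinates its Hessian determinant is
$w_{12}w_{13}+w_{12}w_{23}+w_{13}w_{23}$, where $w_{ij}=y_i/y_j+y_j/y_i$. At the
six points this equals $12$, $-4$ or $3$. So $\Sigma$ contains their $24$
preimages under squaring.

The restriction of a quadratic form to the orbit lies in the span of the $19$
characters
\[
 1,\qquad \tau_i/\tau_j,\qquad(\tau_i/\tau_j)^2,\qquad
 (\tau_i\tau_j/\tau_k^2)^{\pm1}.
\]
Our $24$ points are invariant under sign changes of the $\tau_i$. Hence the rank
of evaluation is the sum of the ranks on the four parity classes of characters.

One nontrivial class consists of $(\tau_1/\tau_2)^{\pm1}$ and
$(\tau_1\tau_2/\tau_3^2)^{\pm1}$. Divide by $\tau_1/\tau_2$ and put
$y_i=\tau_i^2$. We get $1$, $y_2/y_1$, $y_2/y_3$, $y_3/y_1$, which are
independent on the sign points. So this class has rank $4$, and by symmetry so do
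the other two nontrivial classes. The trivial class consists of $1$ and the
$y_i/y_j$. It has rank $4$ on the sign points. The function $y_1/y_2-y_2/y_1$
vanishes there but not at $(1,\omega,\omega^2)$, so this class has rank at least
$5$.

The total rank is therefore at least $17$, and the kernel has dimension at most
$2$. The same bound holds for nearby parameters. The functions $\partial_tq_1$
lie in the kernel. They span a space of dimension $2$, because the coefficients
of $(\tau_i/\tau_j)^2$ in $q_1$ are nonzero. This proves (ii).
\end{proof}

\end{document}
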